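\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=orange,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\title{A short proof of quantitative unique continuation for waves
up to the maximal domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filippas and Oksanen proved a logarithmic stability estimate, with constant
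$(1/\delta)^{N/\delta^4}$, for the continuation of a wave from a cylinder to a
region that fills the maximal domain of uniqueness as $\delta\to0$. We give a
short self-contained proof, which also lowers the constant to
$N\delta^{-4}\log(1/\delta)$. As an application, stability in the whole maximal
domain improves from double logarithmic to logarithmic. The proof rests on one
Carleman estimate for the heat operator along a half circle of complex times,
and involves no iteration.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\Box=\p_t^2-\Delta$ and let $q=q(x)$ be a bounded potential. If a solution
of $(\Box+q)u=0$ vanishes on $(-T,T)\times\omega$, then it vanishes wherever
$|t|+\operatorname{dist}(x,\omega)<T$. This is Tataru's theorem~\cite{Tat95}. It
was preceded by the results of Robbiano~\cite{Rob91} and
H\"ormander~\cite{Hor92}, which need a longer observation time, and was extended
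to partially analytic coefficients in~\cite{RZ98,Hor97}.

The quantitative question is how small $u$ must be in this region when it is
small on $(-T,T)\times\omega$ and bounded a priori. On compact subsets of the
region, Bosi, Kurylev and Lassas~\cite{BKL16} obtained the modulus of continuity
$|\log\ve|^{-\alpha}$ for every $\alpha<1$. Laurent and
L\'eautaud~\cite{LL19} reached $\alpha=1$, which cannot be improved in
general~\cite{Leb92}.

For the stability of the Boundary Control method one must also know how the
constant grows as the compact subset fills the region, see~\cite{FO25b}.
Filippas and Oksanen~\cite{FO25a} bounded this growth, for the optimal modulus,
when $\omega$ is a Euclidean ball. They prove a Carleman estimate with Tataru's
nonlocal weight, turn it into a local low frequency estimate by the complex
analytic method of~\cite{LL19}, and iterate the result about $\delta^{-4}$ times,
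where $\delta$ is the parameter defined below. The purpose of this paper is to
prove their theorem directly.

\subsection{Main results and comments}

We keep the geometry of~\cite{FO25a}. Fix $n\ge1$, $r_0>1$ and
$R\in[1/r_0,r_0]$. In $\R_t\times\R^n_x$ consider the cylinder and the diamond
\[
\C=\{|x|<R,\ |t|<R/2\},\qquad
\D=\{|t|<\ell(x)\},\quad \ell(x)=\min\{R/2,\ 3R/2-|x|\}.
\]
Thus $\D\cap\{|x|<R\}=\C$. The diamond is exhausted by the sets
\[
\D_\delta=\{(t,x)\in\D:\ (3R/2-|x|)^2-t^2>2\delta^2\},\qquad\delta>0.
\]
Throughout, $q\in L^\infty(\R^n_x)$ satisfies $\|q\|_{L^\infty}\le M$ and may be
complex valued. For a nonzero $u\in H^1(\D)$ with $(\Box+q)u=f\in L^2(\D)$ we
write
\[
E=\|u\|_{H^1(\D)},\qquad
\ve=\|u\|_{H^1(\C)}+\|f\|_{L^2(\D)},\qquad
\Lambda=\log\Big(1+\frac E\ve\Big),
\]
with $\Lambda=\infty$ if $\ve=0$.

\begin{thm}[Stability close to the maximal domain]\label{thm_main}
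There is $N>0$, depending only on $r_0,n,M$, such that for all $u$ as above and
all $0<\delta\le1/2$,
\[
\|u\|_{L^2(\D_\delta)}\le\frac{N}{\delta^4}\log\Big(\frac1\delta\Big)\,
\frac{E}{\Lambda}.
\]
\end{thm}

Since $y\le e^y$, the constant is at most $(1/\delta)^{N/\delta^4}$. Hence
Theorem~\ref{thm_main} contains \cite[Theorem~1.1]{FO25a}.

\begin{remark}
The potential is independent of time in~\cite{FO25a} as well. The statement
there reads $q\in L^\infty(\D)$, but the potential enters the proof through
\cite[Remarks~2.8 and~5.2]{FO25a}, where $q=q(x)$. The hypothesis cannot be
dropped. For $n\ge2$, Alinhac and Baouendi~\cite{AB95} construct, near a point of
a timelike hyperplane, a smooth complex $q(t,x)$ and a smooth solution whose
support is one side of the hyperplane. A small diamond whose cylinder touches the
hyperplane from the other side then violates even uniqueness.
\end{remark}

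A polynomial constant leads to a single logarithm in the whole diamond.

\begin{thm}[Stability in the maximal domain]\label{thm_whole}
There is $C>0$, depending only on $r_0,n,M$, such that for all $u$ as above,
\[
\|u\|_{L^2(\D)}\le C\,\frac{E}{\Lambda^{1/6}}.
\]
\end{thm}

The bound in \cite[Theorem~1.2]{FO25a} is of order $E(\log\Lambda)^{-4/15}$, and
its optimality is left open there. Theorem~\ref{thm_whole} shows that it is not
optimal. We do not claim that the exponents $4$ and $1/6$ are sharp.

\subsection{Idea of the proof and plan of the paper}

After cutting $u$ off, we set $w(z)=e^{z\p_t^2}u$. Up to source terms, $w$ solves
the heat equation $(\p_z-\Delta+q)w=0$ for complex times $z$, and $t$ is only a
parameter. We follow $w$ along the half circle $z=he^{i\theta}$, $|\theta|<\pi/2$,
with the weight $e^{\rho^2/4z}$, where $\rho$ is essentially $3R/2-|t|-|x|$. The
weight has modulus one at the two ends of the half circle and is exponentially
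large in the middle. A Carleman estimate shows that the weighted norm of $w$
cannot be much larger in the middle than at the ends. So $w(z)$ is exponentially
small inside the diamond when $z$ is near the positive axis. A Taylor polynomial
in $z$ then carries this information to $w(0)=u$.

Several ingredients are borrowed. The passage from waves to heat is Kannai's
transmutation~\cite{Kan77}, and Gaussian transforms in time have been used for
unique continuation since~\cite{Rob91}. Coulhon and Sikora~\cite{CS08} used
complex times to relate Gaussian bounds to finite speed of propagation. Our
commutator computation is of the type used by Escauriaza, Kenig, Ponce and
Vega~\cite{EKPV08} for $\p_s-(\alpha+i\beta)\Delta$ with Gaussian weights; see
also~\cite{DLZ26}. The radial profile of the weight comes from~\cite{FO25a}. The
final balance between low and high frequencies is as in~\cite{Rob95,LL19}. What
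appears to be new is the use of the half circle. Its curvature adds a positive
term to the commutator, and this term compensates for the negative tangential
Hessian of the weight.

Section~\ref{sec_carleman} contains the Carleman estimate. In
Section~\ref{sec_quant} we apply it to $w$ and return to $u$. Both theorems are
deduced in Section~\ref{sec_appl}. None of the works cited above is needed for the
proofs.

\medskip
\noindent\textbf{Notation.} The letter $C$ denotes positive constants depending
only on $r_0,n,M$. The operators $\nabla$, $\dive$, $\Delta$ act in $x$.

\section{The Carleman estimate}\label{sec_carleman}

Let $a\in[R,3R/2]$ and $h>0$, and set
\[
\varphi(x)=\tfrac14(a-|x|)^2,\qquad \Omega=\{|x|>2a/3\},\qquad
I=(-\pi/2,\pi/2),\qquad z=he^{i\theta}\quad(\theta\in I).
\]
For holomorphic functions of $z$ one has $z\p_z=-i\p_\theta$. Along the half
circle, the operator $z(\p_z-\Delta+q)$ therefore becomes
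\[
L=-i\p_\theta+z(-\Delta+q).
\]
In this section $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ without subscript
refer to $L^2(I\times\Omega)$.

\begin{thm}\label{thm_carleman}
There are $C>0$ and $h_0\in(0,1]$, depending only on $r_0,n,M$, such that
\[
\sup_{\theta\in I}\|e^{\varphi/z}W(\theta,\cdot)\|_{L^2(\Omega)}
\le C\|e^{\varphi/z}LW\|
\]
for all $0<h\le h_0$ and all $W\in H^2(I\times\Omega)$ with compact support in
$I\times\Omega$.
\end{thm}

\begin{proof}
By mollification we may assume that $W$ is smooth. Let $v=e^{\varphi/z}W$ and
$B=2\nabla\varphi\cdot\nabla+\Delta\varphi$. We have
\[
e^{\varphi/z}(-i\p_\theta)e^{-\varphi/z}=-i\p_\theta+\frac\varphi z,\qquad
e^{\varphi/z}(-z\Delta)e^{-\varphi/z}=-z\Delta+B-\frac{|\nabla\varphi|^2}{z}.
\]
As $|\nabla\varphi|^2=\varphi$, the terms in $1/z$ cancel, and
\begin{equation}\label{eq_conj}
e^{\varphi/z}LW=(S+A)v+zqv,\qquad
S=-i\p_\theta-h\cos\theta\,\Delta,\qquad A=B-ih\sin\theta\,\Delta.
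\end{equation}
The operator $S$ is symmetric and $A$ is antisymmetric, so
\[
\|(S+A)v\|^2=\|Sv\|^2+\|Av\|^2+\langle[S,A]v,v\rangle.
\]
Write $\varphi''$ for the Hessian. Then
$[\Delta,B]=4\dive(\varphi''\nabla\,\cdot)+\Delta^2\varphi$ and
$[-i\p_\theta,-ih\sin\theta\,\Delta]=-h\cos\theta\,\Delta$. Hence
$[S,A]=-h\cos\theta\,(\Delta+[\Delta,B])$, and
\[
\langle[S,A]v,v\rangle=h\int_{I\times\Omega}\cos\theta\,
\Big((\mathrm{Id}+4\varphi'')\nabla v\cdot\nabla\bar v
-(\Delta^2\varphi)|v|^2\Big)\,d\theta\,dx.
\]
The matrix $\mathrm{Id}+4\varphi''$ has the eigenvalue $3$ in the radial direction
and $3-2a/|x|$ in the tangential directions. It is therefore positive in $\Omega$.
Moreover $|\Delta^2\varphi|\le C$ in $\Omega$. Consequently
\begin{equation}\label{eq_S}
\|Sv\|^2\le\|(S+A)v\|^2+Ch\|v\|^2.
\end{equation}

Let $m=\sup_\theta\|v(\theta,\cdot)\|_{L^2(\Omega)}$, so that
$\|v\|\le\sqrt\pi\,m$. Since $\p_\theta v=iSv+ih\cos\theta\,\Delta v$ and
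$i\Delta$ is antisymmetric,
\[
\frac{d}{d\theta}\|v\|_{L^2(\Omega)}^2=2\re\langle iSv,v\rangle_{L^2(\Omega)}.
\]
Integrating from $-\pi/2$ gives $m^2\le2\|Sv\|\,\|v\|$, whence
$m\le2\sqrt\pi\,\|Sv\|$. Together with \eqref{eq_conj} and \eqref{eq_S} this
yields
\[
m^2\le C\|e^{\varphi/z}LW\|^2+C(h+h^2M^2)\,m^2.
\]
The last term is absorbed when $h$ is small.
\end{proof}

\section{The explicit quantitative estimate}\label{sec_quant}

Let $d_0=\min\{h_0,1/(4r_0)\}$ and $0<d\le d_0$. In particular $d\le R/4$ and
$\log(1/d)>1$. We shall estimate $u$ on
\[
G_d=\{(t,x):\ |x|\ge R,\ |t|+|x|\le3R/2-4d\}.
\]

\subsection{The Gaussian transform}

Since $\ell$ is $1$-Lipschitz, there is $\chi\in C_0^\infty(\D)$ with $\chi=1$
near $\{|t|\le\ell(x)-d\}$ and $|\p^\alpha\chi|\le Cd^{-|\alpha|}$ for
$|\alpha|\le2$. Let $U=\chi u$ and $g=[\Box,\chi]u$, both extended by zero. Then
$U=u$ on $G_d$, and $(\Box+q)U=\chi f+g$ in $\R^{1+n}$. Moreover
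\begin{equation}\label{eq_g}
\|g\|_{L^2}\le Cd^{-2}E,\qquad\supp g\subset\{|t|\ge\ell(x)-d\}.
\end{equation}
Because $\D\cap\{|x|<R\}=\C$, we also have, for $j=0,1$,
\begin{equation}\label{eq_U}
\|U\|_{H^j(\R^{1+n})}\le Cd^{-j}E,\qquad\|U\|_{H^j(\{|x|<R\})}\le Cd^{-j}\ve.
\end{equation}

For $\re z>0$ define, with $*$ denoting convolution in $t$,
\[
w(z)=e^{z\p_t^2}U=K_z*U,\qquad K_z(t)=(4\pi z)^{-1/2}e^{-t^2/4z}.
\]
We have $\p_zK_z=\p_t^2K_z$, and $q$ commutes with convolution in $t$. Therefore
\begin{equation}\label{eq_heat}
(\p_z-\Delta+q)w=K_z*(\chi f+g).
\end{equation}
For fixed $t$, the functions $w$ and $K_z*(\chi f+g)$ are holomorphic in $z$ with
values in $L^2(\R^n)$. By \eqref{eq_heat} so is $\Delta w$. Thus $w$ is
holomorphic in $z$ with values in $H^2(\R^n)$.

\begin{prop}\label{prop_small}
If $0<|z|\le h_0$ and $|\arg z|\le\pi/6$, then
\[
\|w(z)\|_{L^2(G_d)}\le Cd^{-2}|z|^{-1/2}
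\Big(e^{R^2/4|z|}\,\ve+e^{-d^2/2|z|}\,E\Big).
\]
\end{prop}

\begin{proof}
Fix $h\in(0,h_0]$ and $t$ with $|t|\le R/2-4d$; the other time slices of $G_d$ are
empty. We use the notation of Section~\ref{sec_carleman} with
\[
a=3R/2-|t|-2d,\qquad\rho(x)=a-|x|,\qquad
|e^{\varphi/z}|=e^{\rho^2\cos\theta/4h}.
\]
Choose two cutoffs:
\begin{itemize}
\item $\eta\in C_0^\infty(\{R-d<|x|<a+d\})$, equal to $1$ near
$\{R\le|x|\le a\}$, with $|\p^\alpha\eta|\le Cd^{-|\alpha|}$ for $|\alpha|\le2$;
\item $\zeta\in C_0^\infty(I;[0,1])$, equal to $1$ where $\cos\theta\ge d^2/R^2$,
with $|\zeta'|\le Cd^{-2}$.
\end{itemize}
On $\supp\eta$ we have $-d<\rho<R$. Also $\supp\eta\subset\Omega$, because
$2a/3\le R-4d/3$. So Theorem~\ref{thm_carleman} applies to
$W(\theta,x)=\zeta(\theta)\eta(x)w(he^{i\theta},t,x)$. By \eqref{eq_heat},
\begin{equation}\label{eq_LW}
LW=z\zeta\eta\,K_z*(\chi f)+z\zeta\eta\,K_z*g-z\zeta\,[\Delta,\eta]w
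-i\zeta'\eta\,w.
\end{equation}

We multiply each term by $e^{\varphi/z}$ and bound it in $L^2_x$, uniformly in
$\theta$. Note that
\[
|K_z(t-s)|=(4\pi h)^{-1/2}e^{-(t-s)^2\cos\theta/4h}.
\]
Hence the Cauchy--Schwarz inequality gives
$|K_z*F(t,x)|\le Ch^{-1/2}\|F(\cdot,x)\|_{L^2(\R)}$ for $F$ supported in $\D$. We
apply this with $F=\chi f$, $U$ and $\nabla U$, and use \eqref{eq_U}.

\emph{The data.} The weight is at most $e^{R^2/4h}$ on $\supp\eta$. So the first
term of \eqref{eq_LW}, and the part of the third term in $\{|x|<R\}$, contribute
at most $Cd^{-2}h^{-1/2}e^{R^2/4h}\ve$.

\emph{The cutoffs $\eta$ and $\zeta$.} The rest of the third term is supported
where $|\rho|\le d$, and the fourth term is supported where
$\cos\theta\le d^2/R^2$. In both cases the weight is at most $e^{d^2/4h}$, and the
contribution is at most $Cd^{-2}h^{-1/2}e^{d^2/4h}E$.

\emph{The cutoff $\chi$.} Let $x\in\supp\eta$ and $(s,x)\in\supp g$. As
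$|x|>R-d$, we have $\ell(x)\ge3R/2-|x|-d$, and \eqref{eq_g} gives
\[
|t-s|\ge|s|-|t|\ge3R/2-|x|-2d-|t|=\rho.
\]
Either $\rho\ge0$ or $|\rho|\le d$, so in all cases $\rho^2-(t-s)^2\le d^2$. Thus
$|e^{\varphi/z}K_z(t-s)|\le Ch^{-1/2}e^{d^2/4h}$. By Cauchy--Schwarz and
\eqref{eq_g}, the second term also contributes at most
$Cd^{-2}h^{-1/2}e^{d^2/4h}E$.

Theorem~\ref{thm_carleman} now gives
\[
\sup_{\theta\in I}\|e^{\varphi/z}W(\theta,\cdot)\|_{L^2(\Omega)}
\le Cd^{-2}h^{-1/2}\Big(e^{R^2/4h}\ve+e^{d^2/4h}E\Big).
\]
If $(t,x)\in G_d$ and $|\theta|\le\pi/6$, then $W=w$ and $\rho\ge2d$, so that
$|e^{\varphi/z}|\ge e^{3d^2/4h}$. Divide by this quantity, square, and integrate
in $t$.
\end{proof}

\subsection{From the Gaussian transform back to the solution}

\begin{lem}\label{lem_taylor}
For every $\mu>0$ and every integer $k\ge0$,
\[
\|U\|_{L^2(G_d)}\le2^{k+1}\max_{|z-1/\mu|=1/(2\mu)}\|w(z)\|_{L^2(G_d)}
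+\frac{\|\p_tU\|_{L^2(\R^{1+n})}}{\sqrt{\mu(k+1)}}.
\]
\end{lem}

\begin{proof}
Let $\tau$ be the Fourier variable dual to $t$. Then $w(z)$ is obtained from $U$
by the multiplier $e^{-z\tau^2}$, and is holomorphic in $\re z>0$ with values in
$L^2(\R^{1+n})$. Evaluate its Taylor polynomial centred at $1/\mu$ at the point
$z=0$:
\[
T=\sum_{j=0}^k\frac{(-1/\mu)^j}{j!}\,\p_z^jw(1/\mu).
\]
By Cauchy's inequalities, the norm in $L^2(G_d)$ of the $j$th term is at most
$2^j$ times the maximum in the statement. On the other hand, $U-T$ is obtained
from $U$ by the multiplier
\[
p=e^{-y}\sum_{j>k}\frac{y^j}{j!},\qquad y=\tau^2/\mu.
\]
Clearly $0\le p\le1$. Also $p\le y/(k+1)$, since
$y^j/j!\le\frac{y}{k+1}\,y^{j-1}/(j-1)!$ for $j>k$. Hence
$p^2\le\tau^2/(\mu(k+1))$, and Plancherel's theorem concludes the proof.
\end{proof}

\begin{prop}\label{prop_key}
For all $0<d\le d_0$,
\[
\|u\|_{L^2(\C\cup G_d)}\le Cd^{-2}\log(1/d)\,\frac E\Lambda.
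\]
\end{prop}

\begin{proof}
Let $b=r_0^2+1$. We first show that, for every $\mu>0$,
\begin{equation}\label{eq_mu}
\|u\|_{L^2(\C\cup G_d)}\le Cd^{-2}\log(1/d)\Big(e^{b\mu}\ve+\frac E\mu\Big).
\end{equation}
If $\mu\le36d^{-2}\log(1/d)$, this follows from $\|u\|_{L^2(\D)}\le E$. So assume
that $\mu$ is larger. On the circle of Lemma~\ref{lem_taylor} we have
$|\arg z|\le\pi/6$ and $1/(2\mu)\le|z|\le3/(2\mu)\le h_0$. By
Proposition~\ref{prop_small}, the maximum in that lemma is at most
\[
Cd^{-2}\mu^{1/2}\big(e^{R^2\mu/2}\ve+e^{-d^2\mu/3}E\big).
\]
Take $k=\lfloor d^2\mu/6\rfloor$, so that $2^k\le e^{d^2\mu/6}$ and
$k+1\ge d^2\mu/6$. Using \eqref{eq_U} for $\p_tU$, we obtain
\[
\|u\|_{L^2(G_d)}\le Cd^{-2}\Big(e^{b\mu}\ve
+\big(\mu^{3/2}e^{-d^2\mu/6}+1\big)\frac E\mu\Big).
\]
Since $d^2\mu\ge36\log(1/d)$, we have
$\mu^{3/2}e^{-d^2\mu/6}\le Cd^{-3}e^{-d^2\mu/12}\le C$. As
$\|u\|_{L^2(\C)}\le\ve$, this proves \eqref{eq_mu}.

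If $\ve=0$, let $\mu\to\infty$ in \eqref{eq_mu}. Otherwise take
$\mu=\Lambda/(2b)$. Since $\ve=E/(e^\Lambda-1)$,
\[
e^{b\mu}\ve=\frac{E}{2\sinh(\Lambda/2)}\le\frac E\Lambda,
\]
and the proposition follows.
\end{proof}

\section{Applications}\label{sec_appl}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $(t,x)\in\D_\delta$ and $\sigma=3R/2-|x|$. Then
$(\sigma-|t|)(\sigma+|t|)>2\delta^2$ and $0<\sigma+|t|<2R$, so
$\sigma-|t|>\delta^2/R\ge4d_0\delta^2$. Hence $\D_\delta\subset\C\cup G_d$ with
$d=d_0\delta^2$. For $\delta\le1/2$ we have
$d^{-2}\log(1/d)\le C\delta^{-4}\log(1/\delta)$, and
Proposition~\ref{prop_key} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_whole}]
As in~\cite{FO25a}, we estimate the remaining layer
$\Sigma=\D\setminus(\C\cup G_d)$ by a Sobolev inequality. For $|t|<R/2$ and a unit
vector $e\in\R^n$, the segment $\{(t,re):\ R/2<r<3R/2-|t|\}$ lies in $\D$ and has
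length between $R/2$ and $R$. These segments cover $\Sigma$, and each meets it in
an interval of length at most $4d$. Apply the embedding $H^1\subset L^\infty$ on
each segment and integrate in $t$ and $e$. This gives
$\|u\|_{L^2(\Sigma)}\le Cd^{1/2}E$. By Proposition~\ref{prop_key},
\[
\|u\|_{L^2(\D)}\le CE\Big(\frac{\log(1/d)}{d^2\Lambda}+d^{1/2}\Big),
\qquad0<d\le d_0.
\]
If $d_0^{-3}\le\Lambda<\infty$, choose $d=\Lambda^{-1/3}$. If $\Lambda=\infty$,
let $d\to0$. If $\Lambda<d_0^{-3}$, the claim follows from
$\|u\|_{L^2(\D)}\le E$.
\end{proof}

\end{document}
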